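\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}
{\Large\bf Emergent Supersymmetric Spin-Charge Separation in
effective gauge theories of planar magnetic superconductors}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The supersymmetry between spinons and holons proposed by Diamandis,
Georgalas and Mavromatos relies on equal velocities and on imposed relations
among the couplings. We show that, in the expansion in a large number $N$ of
flavours, it is generated dynamically. Our main tool is a maximum principle
for the order $1/N$ renormalization group flow, derived from causality and
positivity: along each axis the fastest species slows down and the slowest
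speeds up. Any number of species, with arbitrarily different and anisotropic
velocities, therefore acquire a common light cone. In models with reflection
and flavour symmetries, all other supersymmetry-breaking couplings are
irrelevant once two parameters are tuned for the gauge group $U_S(1)$, or three
for $SU(2)\times U_S(1)$. We compute the exponents that govern the approach to
supersymmetry. In the Abelian model the spinon-holon velocity difference decays
with exponent $64/(5\pi^2N)$, and in the massive scaling regime equality of the
two gaps is the only condition for supersymmetry.
\end{abstract}

\section{Introduction}

In ref.~\cite{dgm}, Diamandis, Georgalas and Mavromatos observed that the
spinons $z$ and nodal holons $\psi$ of the spin-charge separated
antiferromagnet of ref.~\cite{fm} fit into multiplets of ${\cal N}=1$
supersymmetry in $2+1$ dimensions. The resulting theory is a supersymmetric
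$CP^1$ model, whose gauginos they associated with hopping between the planes.
They treated the statistical gauge group $U_S(1)$ explicitly and indicated the
extension to $SU(2)\times U_S(1)$.

This supersymmetry holds at a special point in parameter space. Spinons and
holons must have the same velocity in every direction, and their interactions
must be related. Mavromatos and Sarkar~\cite{ms} looked for such points in
extended $t$-$J$ models. They assumed equal spin and charge velocities, and
left open whether the deviations from the supersymmetric theory are irrelevant
in the infrared. The deviations need not be small: the two velocities $v_F$ and
$v_\Delta$ at a cuprate node differ by an order of magnitude.

Here we settle this question for the continuum theory with many flavours.
Our results are the following.
\begin{itemize}
\item[(i)] At order $1/N$, the velocities of all species converge to a common
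light cone from {\it arbitrary} initial values (section 3).
\item[(ii)] The approach is a power law, with the exponents (\ref{exponents})
(section 4).
\item[(iii)] The supersymmetric theory is the infrared limit of a
non-supersymmetric, non-relativistic one at a multicritical point with two
tuned parameters in the Abelian case, and three in the non-Abelian case
(section 5).
\end{itemize}

Emergent supersymmetry is known in Wess-Zumino models, where the velocity flow
was studied at one loop near four dimensions~\cite{lee}. Through mirror symmetry
it has also been obtained for an Abelian gauge theory at a tricritical
point~\cite{jian}. The general criterion, that supersymmetry-breaking operators
be irrelevant or forbidden, is discussed in ref.~\cite{goh}, and the constraints
from parity in ref.~\cite{gkw}. The supersymmetric large-$N$ fixed points
themselves are well studied~\cite{km,bk}. Our count of scalar operators is an
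application of these ideas.

The essential new ingredient is (i). Unitarity makes most {\it small} Lorentz
violations of a conformal theory irrelevant~\cite{sundrum}, and one-loop
velocity flows have been computed in many models~\cite{anber}. For large-$N$
QED$_3$, Vafek, Te\v{s}anovi\'c and Franz treated weak anisotropy analytically
and finite anisotropy by numerical integration~\cite{vtf}; see also
ref.~\cite{lh}. Their conclusion follows as a special case of section 3. We know
of no earlier analytic proof of global convergence in a large-$N$ gauge theory.
Such convergence is not automatic, since at the nodal nematic transition the
anisotropy grows~\cite{huh}.

Two earlier ideas lie behind our argument. Sibiryakov~\cite{sib} used a finite
signal velocity and positivity of spectral densities to derive Lorentz symmetry
at $(1+1)$-dimensional fixed points. Dispersion relations along tilted lines in
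frequency-momentum space go back to Leontovich~\cite{leon}.

\section{Review of the continuum model and its large-$N$ formulation}

We work in Euclidean space, with Hermitian $2\times2$ matrices $\gamma_\mu$,
$\mu=0,1,2$. There are $N$ flavours ($N$ even) of a complex superfield
$Z=(z,\psi,F)$, each with $n_c$ colours. The gauge generators are $t^a$,
$a=1,\dots,d_V$. The constraint is imposed by a real superfield
$\Sigma=\Sigma^AT^A$, $A=1,\dots,d_\Sigma$. We normalize
$\tr t^at^b=\delta^{ab}$, $\tr T^AT^B=\delta^{AB}$, and consider three models:
\begin{center}
\begin{tabular}{cclcccc}
 & gauge group & constrained bilinear & $n_c$ & $d_V$ & $d_\Sigma$ & ${\cal N}$\\
\hline
A & $U_S(1)$ & $\bar ZZ$ & 1 & 1 & 1 & 2\\
B & $SU(2)\times U_S(1)$ & colour trace of $Z\bar Z$ & 2 & 4 & 1 & 1\\
C & $SU(2)\times U_S(1)$ & colour matrix $Z\bar Z$ & 2 & 4 & 4 & 2
\end{tabular}
\end{center}
Model A with $N=2$ is the model of ref.~\cite{dgm}, and B is the many-flavour
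version of the non-Abelian extension indicated there. In A and C the target
space is K\"ahler, so the supersymmetry is enlarged to ${\cal N}=2$~\cite{zumino}.

After eliminating $F$, the supersymmetric Lagrangian takes the standard form
\be
{\cal L}_S=|\nabla z|^2+\bar\psi\gamma\!\cdot\!\nabla\psi+\bar z\lambda z
+\bar\psi\sigma\psi+(\bar\eta^I\bar zM^I\psi+{\rm h.c.})
-Nr\,\tr(\lambda-\sigma^2).
\label{susy}
\ee
Here $\nabla_\mu=\partial_\mu-ia_\mu$, $\sigma$ is the lowest component of
$\Sigma$, and $\lambda-\sigma^2$ is its highest component. The Majorana fields
$\eta^I$ comprise the gauginos, with $M^I=it^a$, and the fermions of $\Sigma$,
with $M^I=T^A$.

We now give up both supersymmetry and Lorentz invariance. Divide the flavours
into any fixed number of groups $j$, of sizes $N_j\propto N$. The spinons of a
group form one {\it species} and its holons another. Each species $\alpha$ has
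$N_\alpha$ flavours and three arbitrary positive velocities $v_{\alpha\mu}$,
of which only the ratios are physical. The spinon and holon propagators are
\be
G_\alpha=\frac1{Q_\alpha},\qquad
S_\alpha=\Big(i\sum_\mu\gamma_\mu v_{\alpha\mu}q_\mu\Big)^{-1},\qquad
Q_\alpha=\sum_\mu v_{\alpha\mu}^2q_\mu^2 .
\label{props}
\ee
The $\lambda$, $\sigma$ and $\eta$ vertices of each group are multiplied by
independent real couplings, all denoted by $y$.

At large $N$ the dimensions are $[z]=\frac12$, $[\psi]=[\sigma]=[a_\mu]=1$,
$[\eta]=\frac32$ and $[\lambda]=2$. Maxwell terms, kinetic terms for $\sigma$
and $\eta$ (with any velocities), a term $\lambda^2$ softening the constraint,
and additional four-fermion terms all have dimension four and are irrelevant.
The relevant couplings, counted in section 5, are tuned to criticality.

The fields $a_\mu,\sigma,\lambda,\eta$ propagate through the matter bubbles.
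Writing $|v|=v_0v_1v_2$, these are
\begin{align}
\Pi_{\mu\nu}&=\sum_\alpha\frac{N_\alpha}{16|v_\alpha|}\,
\frac{Q_\alpha v_{\alpha\mu}^2\delta_{\mu\nu}
-v_{\alpha\mu}^2v_{\alpha\nu}^2q_\mu q_\nu}{\sqrt{Q_\alpha}},&
\Pi_\sigma&=\sum_{\rm holons}\frac{N_\alpha y^2\sqrt{Q_\alpha}}{8|v_\alpha|},
\nonumber\\
B&=\sum_jN_jy^2\!\int\!\frac{d^3l}{(2\pi)^3}S_j(l)G_j(q-l),&
\Pi_\lambda&=\sum_{\rm spinons}\frac{N_\alpha y^2}{8|v_\alpha|\sqrt{Q_\alpha}} .
\label{bubbles}
\end{align}
The integral in $B$ converges with any cutoff symmetric under $l\to-l$. Let
$D_{\mu\nu}$ be the gauge propagator obtained from $\Pi_{\mu\nu}$, and put
$D_\sigma=1/\Pi_\sigma$, $D_\lambda=-1/\Pi_\lambda$. Up to constants, the order
$1/N$ corrections to the inverse propagators of a group are
\begin{align}
\Sigma_\psi(p)=\int\!\frac{d^3q}{(2\pi)^3}\Big[&
\kappa_VD_{\mu\nu}(q)\,v_\mu v_\nu\gamma_\mu S(p-q)\gamma_\nu
-\kappa_Sy^2D_\sigma(q)S(p-q)\nonumber\\
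&+\kappa_Fy^2B^{-1}(q)G(p-q)\Big],\label{sigf}\\
\Sigma_z(p)=-\int\!\frac{d^3q}{(2\pi)^3}\Big[&
\kappa_VD_{\mu\nu}(q)\,v_\mu^2v_\nu^2(2p-q)_\mu(2p-q)_\nu G(p-q)\nonumber\\
&+\kappa_Sy^2D_\lambda(q)G(p-q)+\kappa_Fy^2\,\tr B^{-1}(q)S(q-p)\Big].
\label{sigb}
\end{align}
Each Majorana field contributes half as much as a Dirac field, so the colour
factors are
\be
\kappa_V=\frac{d_V}{n_c},\qquad\kappa_S=\frac{d_\Sigma}{n_c},\qquad
\kappa_F=\frac{d_V+d_\Sigma}{2n_c}.
\ee
If the $y$'s differ between gauge multiplets, each term splits into terms of
the same form with positive weights. Self-interactions of the exchanged fields
first contribute at order $1/N^2$.

For $f(q)$ homogeneous of degree $-3$, let $\oint f$ denote the coefficient of
$\ln\Lambda$ in $\int d^3q\,f/(2\pi)^3$. It does not depend on the shape of the
cutoff. It is therefore invariant under real unimodular maps of $q$, and with
$q=(q_0,k)$ it can be written as
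\be
\oint f=\oint_k\int\frac{dq_0}{2\pi}f,\qquad
\oint_k\equiv\int_{|k|=1}\frac{d\theta}{(2\pi)^2}.
\ee
The coefficients of $\ln\Lambda$ in (\ref{sigf}) and (\ref{sigb}) have the form
\be
\Sigma_\psi^{\log}=i\sum_\mu\gamma_\mu\,\delta v_\mu\,p_\mu,\qquad
\Sigma_z^{\log}=2\sum_\mu v_\mu\,\delta v_\mu\,p_\mu^2 .
\label{logs}
\ee
On lowering the cutoff to $\Lambda e^{-\ell}$ one has $dv_\mu/d\ell=\delta v_\mu$,
up to a field rescaling that cancels in ratios.

\section{Causality and the Flow of the Velocities}

Fix two axes $\mu\ne\nu$ and put $w_\alpha=v_{\alpha\nu}/v_{\alpha\mu}$. We shall
prove the following {\it maximum principle}, valid for all velocities and all
$y$:
\be
w_\alpha=\max_\beta w_\beta\quad\Longrightarrow\quad\frac{dw_\alpha}{d\ell}\le0,
\label{maxp}
\ee
{\it with strict inequality unless all the $w_\beta$ are equal.}

The Euclidean expressions treat the three axes alike, so we may take $\mu=0$,
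$\nu=1$. Rescale the coordinates so that $v_{\alpha}=(1,1,1)$. Then all
$w_\beta\le1$, and we need the sign of
\be
\Gamma\equiv-\frac{d\ln w_\alpha}{d\ell}=\delta v_0-\delta v_1 .
\ee
The idea is that a tilted time slice which is spacelike for the fastest species
is spacelike for all of them. Every propagator then has a positive spectral
representation with respect to that slice.

\paragraph{Tilted propagators.}
Replace the argument $q=(q_0,k)$ of every propagator (\ref{props}) by
\be
L_uq=(q_0,\;k_1+iuq_0,\;k_2)=(iE,\;k_1-uE,\;k_2),\qquad q_0\equiv iE,
\label{tilt}
\ee
where $u$ is real and $|u|<1$.

Recall that a matrix function $F(E)$, holomorphic for $\im E>0$, is a
{\it Pick function} if $\im F\equiv(F-F^\dagger)/2i\ge0$ there. We extend it by
$F(\bar E)=F(E)^\dagger$. It has the representation~\cite{gt}
\be
F(E)=F_0+F_1E+\int d\mu(\omega)\Big[\frac1{\omega-E}-\frac{\omega}{1+\omega^2}\Big],
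\label{nev}
\ee
with $F_0$ Hermitian, $F_1\ge0$, and the positive matrix measure
$d\mu=\pi^{-1}\im F(\omega+i0)\,d\omega$. If $\im F\ge c>0$ at a point, then
$F$ is invertible there and $\|F^{-1}\|\le1/c$. If $\im F>0$ throughout,
$-F^{-1}$ is again a Pick function.

For any species and any $m>0$, the tilted $Q+m^2$ is a real quadratic in $E$.
It is positive at $E=0$, and its leading coefficient $-v_0^2(1-u^2w^2)$ is
negative. It thus has real roots $\omega_-<0<\omega_+$, and
\be
\frac1{Q+m^2}=\zeta\Big[\frac1{\omega_+-E}-\frac1{\omega_--E}\Big],\qquad\zeta>0.
\label{poles}
\ee
For $k\ne0$ this also holds at $m=0$. It follows that
$E/(Q+m^2)=\sum_\pm\zeta|\omega_\pm|/(\omega_\pm-E)$. Similarly, for a polynomial
$X(E)$ of degree at most two,
\be
\frac{-X(E)}{E\,(Q+m^2)}=\frac{X(0)}{Q(0)+m^2}\,\frac1{0-E}
+\sum_\pm\frac{\zeta}{|\omega_\pm|}\,\frac{-X(\omega_\pm)}{\omega_\pm-E}.
\label{pf}
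\ee
We use this with $X=Q$ and with
$X_{ij}=Qv_i^2\delta_{ij}-v_i^2v_j^2q_iq_j$, where $i,j=1,2$ and the $q_i$ are
the tilted components. In both cases $X(0)\ge0$, by the Cauchy-Schwarz
inequality in the second case. Also $X(\omega_\pm)<0$, since $Q=-m^2$ there.
All the coefficients in (\ref{pf}) are therefore non-negative, and the last two
are positive. Integrating with $Q^{-1/2}=\frac2\pi\int_0^\infty dm/(Q+m^2)$, we
find that each species contributes a Pick function with strictly positive
imaginary part to $-\Pi_{ij}/E$, $-\Pi_\sigma/E$ and $E\,\Pi_\lambda$, whenever
it contributes at all.

For the holons put ${\cal G}=S\gamma_0$ and $\rho_i=i\gamma_0\gamma_i$. Then
\be
{\cal G}^{-1}=v_1k_1\rho_1+v_2k_2\rho_2-E\,(v_0+uv_1\rho_1).
\ee
The matrix $v_0+uv_1\rho_1$ is positive. The remainder is Hermitian, with one
eigenvalue of each sign for $k\neq0$. Hence
${\cal G}=\sum_\pm R_\pm/(\nu_\pm-E)$, with $\nu_-<0<\nu_+$, $R_\pm\ge0$ and
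$R_++R_->0$. The frequency integral in (\ref{bubbles}) then gives
\be
B\gamma_0=\sum_jN_jy^2\int\frac{d^2l}{(2\pi)^2}\sum_\pm
\frac{\zeta(k-l)\,R_\pm(l)}{\nu_\pm(l)+\omega_\pm(k-l)-E},
\ee
which also has strictly positive imaginary part. Inverting the four kernels, we
conclude that
\be
E\,D_{ij},\qquad E\,D_\sigma,\qquad D_\lambda/E,\qquad
{\cal S}\equiv-\gamma_0B^{-1}
\label{pick}
\ee
{\it are Pick functions}. Here $D_{ij}=(\Pi_{ij})^{-1}$ is the gauge propagator
in the gauge $a_0=0$.

\paragraph{The tilt preserves the logarithms.}
We have just shown that the tilted kernels are invertible for real $q_0\ne0$,
where for $\Pi_{\mu\nu}$ this means that the rank is two. At $q_0=0$ the tilt has
no effect on them. Invertibility there follows from the case $u=0$ with another
axis as time.

For imaginary $u$, $L_u$ is a real shear of unit determinant, and
$L_{u+u'}=L_uL_{u'}$. The tilted integrands are thus regular at all real $q\ne0$
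and holomorphic in the strip $|{\rm Re}\,u|<1$. For imaginary $u$ a change of
variables shows that $\oint f(L_uq)=\oint f(q)$, and that the tilted self-energies
have logarithmic parts $\Sigma^{\log}(L_up)$. By analyticity both statements hold
throughout the strip.

\paragraph{Exchange of $\lambda$, $\sigma$ and $\eta$.}
Fix $k\neq0$ and pass to Euclidean time,
$f(\tau)=\int\frac{dq_0}{2\pi}e^{iq_0\tau}f$. The function $1/(\omega-E)$ becomes
${\rm sgn}(\tau)\,\theta(\omega\tau)e^{-\omega\tau}$. The pole expansions above,
together with (\ref{nev}) and (\ref{pick}), give for $\tau\ne0$
\be
G(\tau)\ge0,\quad D_\sigma(\tau)\ge0,\quad D_\lambda(\tau)\ge0,\quad
\tau{\cal G}(\tau)\ge0,\quad\tau{\cal S}(\tau)\ge0 .
\label{signs}
\ee
For $D_\sigma$ and $D_\lambda$ we used that the factor $E^{\mp1}$ multiplies the
measure by $\omega^{\mp1}$, and that both are regular at $E=0$.

Contact terms at $\tau=0$ play no role below. By homogeneity,
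$\partial_{q_0}{\cal S}$, $D_\sigma$ and $\partial_{q_0}^2D_\lambda$ are
$O(1/|q_0|)$. Hence $\tau{\cal S}(\tau)$, $D_\sigma(\tau)$ and
$\tau^2D_\lambda(\tau)$ are square-integrable functions.

Take the external momentum $(p_0,0,0)$, whose image under $L_u$ is
$p_0(1,iu,0)$. Expand the tilted $\gamma_0\Sigma_\psi$ to first order in $p_0$,
and the tilted $\Sigma_z$ to second order. For the non-gauge terms this gives,
for a holon and a spinon respectively,
\begin{align}
\delta v_0+u\,\delta v_1\rho_1=\oint_k\!\int\! d\tau\,\tau\Big[&
\kappa_Sy^2D_\sigma(\tau,k)\,\gamma_0{\cal G}(\tau,-k)\gamma_0\nonumber\\
&+\kappa_Fy^2{\cal S}(\tau,k)G(\tau,-k)\Big],\\
4(\delta v_0-u^2\delta v_1)=\oint_k\!\int\! d\tau\,\tau^2\Big[&
\kappa_Sy^2D_\lambda(\tau,k)G(\tau,-k)\nonumber\\
&-\kappa_Fy^2\,\tr{\cal S}(\tau,k){\cal G}(-\tau,k)\Big].
\end{align}
By (\ref{signs}) both right-hand sides are non-negative, the first as a matrix.
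The $\delta v_\mu$ do not depend on $u$, and $\rho_1$ has eigenvalues $\pm1$.
Letting $u\to1$, we see that these exchanges contribute $\Gamma\ge0$.

\paragraph{Exchange of gauge bosons.}
This case needs a separate argument, because the wave-function renormalization
is gauge dependent and has no definite sign. By the Ward identity, a change of
gauge shifts (\ref{logs}) by a multiple of the inverse propagator, which leaves
$\Gamma$ unchanged.

Put $n=q/|q|$ and $P=1-nn^T$. In the Landau gauge, expansion of (\ref{sigf}) and
(\ref{sigb}) in $p$ gives
\be
\delta v_\mu\big|_{\psi}=\kappa_V\oint\frac{2C_{\mu\mu}-\tr C}{q^4},\qquad
\Sigma_z^{\log}=-4\kappa_V\oint\frac{p\cdot D\cdot p}{q^2},
\label{landau}
\ee
where $C=q^2(P\,\tr D-D)$ is the correlator of the field strength $q\times a$.
With the null vector $p=(1,i,0)$, the gauge contribution to $\Gamma$ becomes
\be
\Gamma_V=2\kappa_V\oint\frac{e\cdot D\cdot e}{(q^2)^s},\qquad
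\begin{cases}
e=p\times q,\ \ s=2&\text{(holon)},\\
e=i[q^2p-(p\cdot q)q],\ \ s=3&\text{(spinon)}.
\end{cases}
\label{gv}
\ee
Since $e\cdot q=0$, the integrand is gauge independent. It is regular wherever
$\Pi$ has rank two and $q^2\neq0$, and for $q_0\ne0$ we may evaluate it with
$D_{ij}$. If all $w_\beta=1$, then $\Gamma_V=0$ by rotation symmetry in the
$(0,1)$ plane. Suppose from now on that some species has $w_\beta<1$.

We replace $q$ by $L_uq$ in (\ref{gv}), keeping $p$ fixed, and let $u\to1$.
The slow species $\beta$ keeps $\im(-\Pi_{ij}/E)$ strictly positive up to and
including $u=1$. For $|E|/|k|\to\infty$ in the upper half plane, its
contribution to $-\Pi_{ij}/E$ tends to
\be
\frac{iN_\beta}{16|v_\beta|}\,
{\rm diag}\Big(\frac{v_{\beta0}^2v_{\beta1}^2}{h},\;h\,v_{\beta2}^2\Big),\qquad
h=\sqrt{v_{\beta0}^2-u^2v_{\beta1}^2}>0.
\ee
Consequently $E\,D_{ij}$ is bounded at large $|E|/|k|$, uniformly for
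$0\le u\le1$.

The integrand is continuous up to $u=1$, except near $k=0$. There we set
$q_0=1$ by homogeneity and evenness. For the tilted momentum,
\be
\delta\equiv|q^2|=|1-u^2+k^2+2iuk_1|\ \ge\ {\rm const}\,(1-u+|k_1|+k_2^2),
\qquad u\ge\tfrac12 .
\ee
Moreover $p\cdot q=1-u+ik_1=O(\delta)$ and $p\times q=O(\delta^{1/2})$. Both
integrands in (\ref{gv}) are thus $O(1/\delta)$. They are dominated by a multiple
of the integrable function $1/(|k_1|+k_2^2)$, so we may set $u=1$ under the
integral.

At $u=1$ one has $q^2=k^2-2Ek_1$, and the spatial components of $e$ are
\be
e=(-k_2,\,k_1)\ \ \text{(holon)},\qquad
e=(Ek_1-k_2^2,\;k_1k_2)\ \ \text{(spinon)}.
\ee
These are real for real $E$. By the symmetry $q\to-q$ it suffices to take
$k_1<0$, and then $q^2$ has no zero for ${\rm Re}\,E\ge0$. The integrand is regular
at $E=0$ and is $O(E^{-2})$ at infinity. Closing the contour of
$\int dq_0/2\pi=\int_{-i\infty}^{i\infty}dE/2\pi i$ to the right gives
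\be
\Gamma_V=4\kappa_V\int_{|k|=1,\;k_1<0}\frac{d\theta}{(2\pi)^2}\int_{\omega>0}
\frac{e(\omega)^T\,d\mu(\omega)\,e(\omega)}{\omega\,(1+2|k_1|\omega)^s},
\label{cher}
\ee
where $d\mu\ge0$ is the measure of the Pick function $E\,D_{ij}$.

For large $\omega$ the slow species makes $d\mu/d\omega$ positive definite.
Hence $\Gamma_V>0$, which completes the proof of (\ref{maxp}). Physically,
(\ref{cher}) describes Cherenkov emission by the fastest particle into the
continuum of the slower ones.

\paragraph{Convergence.}
By (\ref{maxp}), $\max_\alpha w_\alpha$ cannot increase. Exchanging the two axes
sends $w\to1/w$, so $\min_\alpha w_\alpha$ cannot decrease. This holds for each
pair of axes, and all velocity ratios therefore stay in a compact set.

Suppose that $\max w/\min w\ge1+c$ for all $\ell$, with $c>0$. Consider the
configurations in the compact set that obey this bound and have a given species as
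a fastest one. They form a compact subset, on which the $\Gamma_V$ of that species
is continuous, positive and independent of the $y$'s. So $\ln\max w$ would
decrease at a rate bounded away from zero, which is impossible. We conclude that
\be
\frac{v_{\alpha\nu}}{v_{\alpha\mu}}\ \longrightarrow\ w^*_{\mu\nu}
\quad(\ell\to\infty),\qquad\text{independently of }\alpha .
\label{conv}
\ee
This holds for all initial velocities, however the $y$'s run. The proof remains
valid if any of $\lambda,\sigma,\eta$ is absent, so it also covers anisotropic
QED$_3$ and the bosonic $CP^{N-1}$ model.

\section{The Approach to the Common Light Cone}

Next we compute the rate in (\ref{conv}). Put
$v_{\alpha\mu}=1+\ep_{\alpha\mu}$ with $\sum_\mu\ep_{\alpha\mu}=0$, and $y=1$.
Let $\bar\ep_z$ and $\bar\ep_\psi$ be the flavour averages over spinons and
holons, and $\bar\ep=(\bar\ep_z+\bar\ep_\psi)/2$. To first order the kernels
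depend only on these averages. We write $\ep(n)=\sum_\mu\ep_\mu n_\mu^2$ and use
the angular averages
\be
\oint\frac{f(n)}{|q|^3}=\frac{\langle f\rangle}{2\pi^2},\qquad
\langle n_\mu^2\rangle=\frac13,\qquad
\langle n_\mu^2\,\ep(n)\rangle=\frac{2\ep_\mu}{15}.
\ee
Each graph is evaluated in the coordinates in which its {\it internal} matter
line is isotropic.

For the gauge field, inverting (\ref{bubbles}) gives
\be
C=\frac{8|q|}{N}\Big[P+\bar\ep(n)(1+nn^T)+2\bar\ep
-2(\bar\ep\,nn^T+nn^T\bar\ep)\Big],
\ee
with $\bar\ep$ regarded as a diagonal matrix. The two cases of (\ref{gv}) differ
by a term proportional to $(p\cdot n)^2\tr C$. This averages to zero, because
$\tr C=16|q|/N$. For both species the traceless part of $\delta v$ is therefore
\be
\frac{8\kappa_V}{\pi^2N}\Big(\frac2{15}+2-\frac43\Big)\bar\ep
=\frac{32\kappa_V}{5\pi^2N}\,\bar\ep .
\label{linv}
\ee
The exchange of $\sigma$ and $\lambda$ gives, respectively,
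\begin{align}
\delta v_\mu|_\psi&=\frac{4\kappa_S}{\pi^2N}
\big\langle(1-\bar\ep_\psi(n))(1-2n_\mu^2)\big\rangle
={\rm const}+\frac{16\kappa_S}{15\pi^2N}\bar\ep_{\psi\mu},\nonumber\\
\delta v_\mu|_z&=\frac{2\kappa_S}{\pi^2N}
\big\langle(1+\bar\ep_z(n))(4n_\mu^2-1)\big\rangle
={\rm const}+\frac{16\kappa_S}{15\pi^2N}\bar\ep_{z\mu}.
\label{lins}
\end{align}

For the fermionic bubble, with holon velocities $v_\mu$ and spinon velocities
$c_\mu$, a Feynman parameter gives
$\int\frac{d^3l}{(2\pi)^3}S(l)G(q-l)=-i\sum_\mu\gamma_\mu v_\mu^{-1}\partial W/\partial q_\mu$,
where
\be
W=\int_0^1\frac{d\xi}{8\pi}\sqrt{\frac{1-\xi}{\xi A_0A_1A_2}}\,
\Big(\sum_\mu\frac{c_\mu^2v_\mu^2q_\mu^2}{A_\mu}\Big)^{1/2},\qquad
A_\mu=\xi v_\mu^2+(1-\xi)c_\mu^2 .
\ee
The weight $\sqrt{(1-\xi)/\xi}$ has integral $\pi/2$ and mean $\xi=\frac14$.
To first order, therefore,
\be
B=-\frac{iN}{16}\gamma\cdot b,\qquad
b_\mu=n_\mu\Big[1+\bar\ep_\mu-\tfrac14\bar\ep_z(n)-\tfrac34\bar\ep_\psi(n)\Big].
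\ee
With $g=16\kappa_F/(3\pi^2N)$, the last terms of (\ref{sigf}) and (\ref{sigb})
give
\begin{align}
\delta v_\mu|_\psi&=3g\Big\langle\frac{b_\mu n_\mu}{b^2}\Big\rangle
=g\Big[1+\frac{(\bar\ep_z+2\bar\ep_\psi)_\mu}{5}\Big],\nonumber\\
2v_\mu\delta v_\mu|_z&=3g\Big\langle
\frac{(b\cdot n)(1-4n_\mu^2)+2b_\mu n_\mu}{b^2}\Big\rangle
=g\Big[1+\frac{2(\bar\ep_\psi+2\bar\ep_z)_\mu}{5}\Big].
\label{linf}
\end{align}

To return to common coordinates, we subtract the $\ep$ of the internal line from
every $\ep$. Collecting the traceless parts of $\delta v_\mu/v_\mu$, we obtain
\begin{align}
\frac{d\ep_{\psi j}}{d\ell}=-\frac{16}{15\pi^2N}\Big[&
6\kappa_V(\ep_{\psi j}-\bar\ep)+\kappa_S(\ep_{\psi j}-\bar\ep_\psi)\nonumber\\
&+\kappa_F(5\ep_{\psi j}-2\ep_{zj}-2\bar\ep_\psi-\bar\ep_z)\Big],
\end{align}
and the same equation with $z\leftrightarrow\psi$. The only zero mode is a common
rescaling of the coordinates. The difference $\bar\ep_\psi-\bar\ep_z$ decays as
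$e^{-\gamma\ell}$, and the flavour-dependent parts of $\ep_\psi\pm\ep_z$ decay as
$e^{-\gamma_\pm\ell}$, where
\be
\gamma=\frac{16\,(3d_V+d_\Sigma)}{5\pi^2n_cN},\qquad
\gamma_\pm=\frac{16\,[\,6\kappa_V+\kappa_S+(5\mp2)\kappa_F\,]}{15\pi^2N}.
\label{exponents}
\ee
In models A, B and C, $\gamma$ equals $64$, $104$ and $128$ times $1/(5\pi^2N)$.

There are two independent checks. First, (\ref{linv}) with $\kappa_V=1$
reproduces the anisotropy exponent $32/(5\pi^2N)$ of QED$_3$ with $N$
four-component fermions~\cite{vtf}. Both (\ref{linv}) and (\ref{lins}) agree with
the non-singlet spin-two results of ref.~\cite{zh}.

Second, ${\cal N}=2$ supersymmetry places the non-singlet spin-two operator with
exponent $\gamma_+$ in one multiplet with the difference of the non-singlet
spinon and holon currents. Couple these currents to constant sources
${\cal A}_z$ and ${\cal A}_\psi$. Only $\eta$ exchange renormalizes the sources.
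The isotropic terms in (\ref{linf}) give
$d{\cal A}_\psi/d\ell=-g({\cal A}_\psi-{\cal A}_z)$ and its image under
$z\leftrightarrow\psi$, apart from canonical scaling. The difference of the
currents thus has anomalous dimension $2g$. For $\kappa_V=\kappa_S=\kappa_F$, as
in models A and C, eq.~(\ref{exponents}) indeed gives
$\gamma_+=32\kappa_F/(3\pi^2N)=2g$. This agreement involves all three kinds of
exchange.

\section{Emergent Supersymmetry and Dynamical Mass Generation}

We now show that the endpoint of the flow is supersymmetric. We assume that the
underlying theory respects the flavour symmetry and the three reflections
$x_\mu\to-x_\mu$, which act as
\be
\psi\to\gamma_\mu\psi,\qquad\bar\psi\to-\bar\psi\gamma_\mu,\qquad
\eta\to-\gamma_\mu\eta,\qquad\sigma\to-\sigma,
\ee
with $z$ and $\lambda$ even. In real time these are two mirror symmetries and an
antiunitary symmetry. Monopole terms are not included.

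We consider models A, B and C with a single group of flavours. We also consider
a $d$-wave version A$'$ of model A. It has two groups of $N/2$ flavours, exchanged
by a rotation through $\pi/2$, with holon velocities $(1,v_F,v_\Delta)$ and
$(1,v_\Delta,v_F)$. In all four cases the $y$'s can be absorbed into
$\lambda,\sigma,\eta$.

At $N=\infty$ the flavour-singlet operators are products of the exchanged fields
and of singlet matter bilinears, and their dimensions add. The bilinears that
couple to $a_\mu,\lambda,\sigma,\eta$ in (\ref{susy}) can be removed by shifting
those fields. The remaining building blocks, with reflection parities shown for
the scalars, are the following, together with their covariant derivatives:
\begin{center}
\begin{tabular}{cl}
dimension & operators\\ \hline
$1$ & $\sigma\ (-)$,\quad $J=\bar zTz\ (+)$\\
$3/2$ & $\eta$,\quad Majorana components $\chi$ of $\bar zT\psi$\\
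$2$ & $\lambda\ (+)$,\quad $K=\bar\psi T\psi\ (-)$,\quad currents, field strengths\\
$5/2$ & spin-$3/2$ bilinears\\
$3$ & spin-two bilinears
\end{tabular}
\end{center}
Here $J,K,\chi$ denote only those bilinears that are {\it not} constrained.

Up to total derivatives, a bosonic operator of dimension at most three is a
scalar, a vector, or one of the spin-two bilinears. No component of a vector or
pseudovector is invariant under all three reflections. The invariant spin-two
components are the diagonal ones, whose couplings are the velocities. A
Chern-Simons term is odd. It remains to list the scalars.

In models A and C there are no $J,K,\chi$. The scalars of dimension three are of
the types $\sigma^3$, $\sigma\lambda$ and $\bar\eta\eta$, and all are odd.

In model A$'$, the operators $J,K,\chi$ are differences between the two groups.
The rotation symmetry allows them only in pairs. The additional candidates of
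dimension three, $JK$, $\sigma J^2$ and $\bar\chi\chi$, are odd.

In model B, they are colour triplets. The same three candidates are odd, and
$SU(2)$ has no cubic invariant of $J^a$. The operator $\bar\eta^a\chi^a$ is even,
but redundant. It is removed by a phase rotation of $\psi$, accompanied by a
rotation of the two colour-singlet $\eta$'s into each other.

Thus {\it no marginal scalar coupling is allowed}, and the complete list of
allowed relevant operators is
\begin{align}
{\rm A}&:\ \lambda,\ \sigma^2;&{\rm A}'&:\ \lambda,\ \sigma^2,\ J^2;\nonumber\\
{\rm B}&:\ \lambda,\ \sigma^2,\ J^aJ^a;&
{\rm C}&:\ \tr\lambda,\ \tr\sigma^2,\ (\tr\sigma)^2 .
\label{relevant}
\end{align}
These have dimension $2+O(1/N)$. Apart from them and the velocities, every allowed
perturbation has dimension at least $4+O(1/N)$.

Once the couplings of (\ref{relevant}) are tuned, the velocities are the only
parameters of the low-energy theory. By (\ref{conv}) they become equal, and a
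rescaling of the coordinates removes them. The limit has no free parameter.
The supersymmetric theory (\ref{susy}) at its critical coupling belongs to the same
class, so the two coincide. Here we use the standard fact that the $1/N$ expansion
of such models can be carried out supersymmetrically~\cite{km,bk}.

We conclude that {\it the multicritical point has ${\cal N}=2$ supersymmetry in
models A, A$'$ and C, and ${\cal N}=1$ supersymmetry in model B, whatever the
initial velocities.} The gauge and Yukawa couplings need only be non-zero.

In model A the two tunings make the spinons critical and bring the holons to
their Gross-Neveu transition. Neither condition refers to supersymmetry. Two is
also the minimum for large-$N$ theories of this kind. If $\bar ZZ$ is constrained,
$\lambda$ and $\sigma^2$ are invariant relevant operators. If it is not,
$\bar zz$ and $(\bar zz)^2$ are.

Finally, consider mass generation in model A. Perturb the multicritical point by
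$-N(r\lambda-r'\sigma^2)$, with $r,r'$ measured from their critical values.
Equation (\ref{susy}) is the line $r'=r$. The usual large-$N$ potential for
$\langle z\rangle=0$ is
\be
\frac VN=-\frac{\lambda^{3/2}}{6\pi}-r\lambda+\frac{|\sigma|^3}{6\pi}+r'\sigma^2 .
\ee
For $r,r'<0$ its saddle point gives the spinon and holon gaps
\be
m_z=\sqrt\lambda=-4\pi r,\qquad m_\psi=|\sigma|=-4\pi r' .
\ee
Equality of the gaps was noted in ref.~\cite{dgm} as a necessary condition for
supersymmetry. Since $r$ and $r'$ are the only relevant parameters, in the scaling
limit it is also {\it sufficient}. For $m_z=m_\psi=m$, the leading violation of
supersymmetry is the residual velocity difference, which vanishes as
$(m/\Lambda)^{\gamma}$ with $\gamma=64/(5\pi^2N)$.

\section{Discussion}

We have shown that at large $N$ the supersymmetric spin-charge separated theory
attracts a class of non-supersymmetric gauge theories with arbitrary velocities,
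including the $SU(2)\times U_S(1)$ theory. The relations among velocities and
couplings assumed in refs.~\cite{dgm,ms} are replaced by two or three conditions
of criticality. The maximum principle (\ref{maxp}) makes no use of supersymmetry,
and applies equally to Dirac spin liquids and deconfined critical points
described by (\ref{sigf}) and (\ref{sigb}).

The results hold within the $1/N$ expansion. Equations (\ref{maxp}) and
(\ref{conv}) are exact in the velocities, but concern the leading-order flow. The
value of $N$ needed for that order to dominate may grow with the initial
anisotropy. For the small $N$ of a cuprate, the exponents (\ref{exponents}) and the
list (\ref{relevant}) are extrapolations, and monopoles may matter.

We have also assumed that the fermions $\eta^I$ are present at low energies, and
that no other instability pre-empts the multicritical point. The reflections
forbid a mass for the $\eta^I$, but we have not derived these fields from a lattice
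Hamiltonian. Nor have we re-examined the instanton effects on superconductivity
discussed in ref.~\cite{dgm}. For a lattice realization, our analysis reduces the
task to finding this field content, these symmetries and the multicritical point,
with no need to match velocities.

\end{document}
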